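\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\def\R{\mathbf{R}}
\def\H{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\eps{\epsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\title{On incomplete conformal metrics of positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the theorems of Myers and Bishop hold for all conformal metrics on $\R^n$, $n\geq 3$, with Ricci curvature at least $n-1$, although such metrics are never complete. More generally, they hold for conformal metrics on a closed manifold from which a compact set of Hausdorff dimension less than $2(n-1)(n-2)/(2n-3)$ has been removed. Nothing is assumed about the behavior of the metric near this set. The bound on the dimension exceeds $n-2$, and we show that it is sharp.

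\smallskip
2020 MSC 53C18, 53C21, 35B60, 31C45.

\smallskip
Keywords: conformal metric, Ricci curvature, removable singularity, Hausdorff dimension, Liouville equation.
\end{abstract}

\section{Introduction}

If $g_0$ is a Riemannian metric in dimension $n$, then the Ricci tensor of the conformal metric $g=e^{2u}g_0$ is
\begin{equation}\label{ric}
\Ric[u]=\Ric_0-(n-2)\nabla^2u-(\Delta u)g_0-(n-2)\bigl(|\nabla u|^2g_0-du\otimes du\bigr),
\end{equation}
where everything on the right refers to $g_0$. We study smooth solutions of
\begin{equation}\label{main}
\Ric[u]\geq (n-1)e^{2u}g_0 .
\end{equation}
In the Euclidean plane this is the inequality $\Delta u+e^{2u}\leq 0$. When $g$ is complete, the theorems of Myers and Bishop give
\begin{equation}\label{MB}
\diam g\leq\pi\quad\mbox{and}\quad \vol g\leq\vol S^n,
\end{equation}
where $S^n$ is the unit sphere.

Gui and Li \cite{GL} raised the problem of what remains of \eqref{MB} for conformal metrics on Euclidean space, where \eqref{main} excludes completeness. In the plane they proved \eqref{MB} for radial $u$, and the estimate $\diam g\leq 2\pi$ for all metrics of finite area. Without a condition on the area the diameter can be infinite, even if the curvature is constant \cite{BEL}. For $n\geq 3$, the discussion in \cite[Section~6]{GL} concerns radial metrics.

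We solve this problem in all dimensions $n\geq 3$. It turns out that the point at infinity can be replaced by a much larger singular set. Put
\[
d_n=\frac{2(n-1)(n-2)}{2n-3}=n-2+\frac{n-2}{2n-3},
\]
so that $d_3=4/3$ and $d_4=12/5$. Hausdorff measures $\H^d$ and dimensions are always taken with respect to $g_0$.

\begin{theorem}\label{thm1}
Let $(N,g_0)$ be a closed connected Riemannian manifold of dimension $n\geq 3$, and let $E\subset N$ be a compact set with $\H^{d_n}(E)<\infty$. If $u\in C^\infty(N\setminus E)$ satisfies \eqref{main}, then the metric $g=e^{2u}g_0$ on $N\setminus E$ satisfies \eqref{MB}.

Moreover, there are smooth metrics $g_\eps$ on $N$, conformal to $g_0$ and with Ricci curvature at least $n-1$, such that $g_\eps\to g$ in $C^\infty_{\mathrm{loc}}(N\setminus E)$ and $\vol g_\eps\to\vol g$ as $\eps\to0$. Their distance functions converge uniformly to a distance $d$ which defines the topology of $N$, and $(N,d)$ is the metric completion of $(N\setminus E,g)$.
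\end{theorem}

For Euclidean space we obtain the following statement.

\begin{theorem}\label{thm2}
Let $n\geq 3$, and let $g=e^{2u}|dx|^2$ be a smooth metric on $\R^n$ with Ricci curvature at least $n-1$. Then \eqref{MB} holds. Equality in either estimate occurs if and only if
\begin{equation}\label{bubble}
e^{u(x)}=\frac{2b}{b^2+|x-x_0|^2}
\end{equation}
for some $b>0$ and $x_0\in\R^n$.
\end{theorem}

Isolated singularities of conformal metrics under curvature conditions of this kind were studied by Gursky and Viaclovsky \cite{GV}, Li and Nguyen \cite{LN}, and Ma and Qing \cite{MQ}. General removability theorems for fully nonlinear inequalities can be found in \cite{CLN,HL}.

For non-isolated singularities, Antonelli and Sz\'ekelyhidi \cite{AS} recently proved that a lower Ricci bound extends, in the synthetic sense, across sets of codimension greater than $3-1/(n-1)$. Their metrics need not be conformal to $g_0$, but must be uniformly equivalent to it. In that class no such theorem can reach codimension two. Indeed, for $k>1$ the metric
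\[
ds^2+k^2\sin^2 s\,d\theta^2+\cos^2 s\,g_{S^{n-2}},\quad 0<s\leq\pi/2,
\]
on $S^n\setminus S^{n-2}$ has curvature $1$ and volume $k\vol S^n$. Theorem~\ref{thm1} shows that for conformal metrics one can go below codimension two, with no bound on the conformal factor.

Above the dimension $d_n$, the inequality \eqref{main} restricts neither the size nor the topology of the manifold.

\begin{theorem}\label{thm3}
Let $(N,g_0)$ be a closed Riemannian manifold of dimension $n\geq 3$, and let $\eps>0$. Then there exist a compact set $E\subset N$ of dimension less than $d_n+\eps$ and a continuous function $u\colon N\to[-\eps,0]$ which is smooth and satisfies \eqref{main} in $N\setminus E$. The set $E$ is a finite union of Cantor sets.
\end{theorem}

Taking for $N$ a sphere of large radius, we see that the diameter and the volume can both be arbitrarily large. So $d_n$ cannot be increased in Theorem~\ref{thm1}.

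The paper ends with an example in the plane. It shows that the bound $2\pi$ of Gui and Li is best possible, which answers a question in \cite[Section~1.2]{GL}.

\section{Proof of Theorem \ref{thm1}}

Put $M=N\setminus E$ and fix $\Lambda>0$ such that $\Ric_0\leq\Lambda g_0$. Norms, integrals and balls $B(x,r)$ refer to $g_0$ unless another metric is indicated. In this section, $c$ and $C$ are positive constants which may depend on $N$, $g_0$ and $u$, but not on $x$, $r$ or $\eps$.

The exponent
\[
p=n-d_n=\frac{3n-4}{2n-3}
\]
satisfies $1<p<2$. A compact set of finite $\H^{n-p}$ measure has zero $p$-capacity \cite[Section~4.7]{EG}. So there are functions $\eta_k\in C_c^\infty(M)$ with $0\leq\eta_k\leq1$, equal to $1$ on any given compact subset of $M$ when $k$ is large, such that
\begin{equation}\label{cap}
\int_M|\nabla\eta_k|^p\to0 .
\end{equation}
We also have $\H^{n-1}(E)=0$. Hence $E$ has no interior and does not disconnect any region, and in a coordinate cube almost every line parallel to an axis misses $E$. These are the only properties of $E$ that will be used.

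\subsection{Integrability of the second derivatives}

The connection between the curvature of conformal metrics and the $p$-Laplacian has been exploited in \cite{BMQ,LMQZ,MQ}. Our value of $p$ arises when \eqref{main} is summed over the directions tangent to the level sets of $u$. We use an operator which behaves like the $p$-Laplacian only where the gradient is very large.

\begin{lemma}\label{lem1}
The function $u$ belongs to $W^{2,1}(N)$, and the function $\mu=\Lambda+1-\Delta u$ satisfies
\begin{equation}\label{mu}
(n-2)\nabla^2u\leq\mu g_0\quad\mbox{and}\quad 1+|\nabla u|^2+|\nabla^2u|\leq C\mu\quad\mbox{in }M.
\end{equation}
\end{lemma}

\begin{proof}
Write $t=|\nabla u|$. By \eqref{ric} and \eqref{main}, for every unit vector $e$,
\begin{equation}\label{dir}
-\Delta u-(n-2)\nabla^2u(e,e)\geq(n-2)\bigl(t^2-du(e)^2\bigr)-\Lambda .
\end{equation}
At a given point choose an orthonormal basis $e_1,\dots,e_n$ with $\nabla u=te_1$. We sum \eqref{dir} first over all these vectors, and then over $e_2,\dots,e_n$ only. Dividing by $2n-2$ and $2n-3$ respectively, and using $n\geq3$ and $2-p=(n-2)/(2n-3)$, we obtain
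\begin{equation}\label{two}
-\Delta u\geq\frac{t^2}{2}-\Lambda,\qquad
-\Delta u+(2-p)\nabla^2u(e_1,e_1)\geq\frac{t^2}{2}-\Lambda .
\end{equation}
Thus $\mu\geq1+t^2/2$. The first inequality in \eqref{mu} follows from \eqref{dir}. It bounds the eigenvalues of $\nabla^2u$ from above by $\mu$, while their sum is at least $-\mu$. This proves \eqref{mu}.

For $T>0$ put $a=(1+t^2/T^2)^{(p-2)/2}\leq 1$. Then
\[
\dv(a\nabla u)=a\left(\Delta u-(2-p)\frac{t^2}{T^2+t^2}\nabla^2u(e_1,e_1)\right),
\]
so a convex combination of the inequalities \eqref{two} gives
\[
H_T:=\Lambda-\dv(a\nabla u)\geq\frac{at^2}{2}\geq0 .
\]
Let $q=p/(p-1)$. From $a\leq(t/T)^{p-2}$ we get
\[
(at)^q\leq T^{q-2}at^2\leq2T^{q-2}H_T.
\]
Integration by parts and H\"older's inequality now show that the finite numbers $I_k=\int\eta_k^pH_T$ satisfy
\[
I_k\leq\Lambda\vol g_0+p\int_M\eta_k^{p-1}|\nabla\eta_k|\,at
\leq\Lambda\vol g_0+p\|\nabla\eta_k\|_p\bigl(2T^{q-2}I_k\bigr)^{1/q}.
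\]
By \eqref{cap}, $\limsup I_k\leq\Lambda\vol g_0$, and this bound does not depend on $T$. We apply Fatou's lemma as $k\to\infty$ and again as $T\to\infty$, and obtain
\[
\int_M(\Lambda-\Delta u)\leq\Lambda\vol g_0 .
\]
Hence $\mu\in L^1(M)$, and \eqref{mu} gives $\nabla u\in L^2(M)$ and $\nabla^2u\in L^1(M)$.

Since almost all coordinate lines miss $E$, the truncations of $u$ at the levels $\pm j$ belong to $W^{1,2}(N)$, and their gradients are bounded in $L^2$. The truncations are uniformly bounded on a fixed ball in $M$, so the Poincar\'e inequality yields $u\in W^{1,2}(N)$. The first derivatives of $u$ are also smooth on almost all coordinate lines, and their derivatives are integrable. Thus $u\in W^{2,1}(N)$.
\end{proof}

\subsection{A lower estimate for $u$}

The quantity
\[
\Theta(x,\eps)=\eps^{2-n}\int_{B(x,\eps)}\mu
\]
will control the errors made in smoothing $u$. We show that $u$ is large wherever $\Theta$ is not small. The argument is modeled on Lelong's monotonicity formula for plurisubharmonic functions.

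\begin{lemma}\label{lem2}
For all $x\in N$ and all sufficiently small $\eps>0$, we have
\begin{equation}\label{low}
u\geq c\,\Theta(x,\eps)\log\frac1\eps-C\quad\mbox{almost everywhere in }B(x,\eps).
\end{equation}
In particular, $u$ is bounded from below.
\end{lemma}

\begin{proof}
Fix $r_0>0$ such that $2r_0$ is less than the injectivity radius of $g_0$. Let $\psi$ be a smooth non-increasing function which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put $\rho=\dist(x,\cdot)$ and
\[
I(r)=\int_N\psi(\rho/r)\mu,\quad 0<r\leq r_0 .
\]
The tensor $S=\nabla^2u-(\Delta u)g_0$ satisfies
\begin{equation}\label{div}
\int_N\langle S,\nabla X\rangle=-\int_N\Ric_0(\nabla u,X)
\end{equation}
for every smooth vector field $X$. For smooth $u$ this is the commutation formula for covariant derivatives, and it extends to $W^{2,1}(N)$ by density. We take $X=\psi(\rho/r)\rho\nabla\rho$, for which
\[
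\nabla X=\psi(\rho/r)\bigl(g_0+O(\rho^2)\bigr)+\frac{\rho}{r}\psi'(\rho/r)\,d\rho\otimes d\rho .
\]
By \eqref{mu} and the definition of $\mu$,
\[
\tr S\geq(n-1)\mu-C,\quad S(\nabla\rho,\nabla\rho)\leq\frac{n-1}{n-2}\,\mu,\quad |S|+|\nabla u|\leq C\mu .
\]
Since $\psi'\leq0$, the identity \eqref{div} gives
\[
(n-1)I(r)-Cr^n\leq\frac{n-1}{n-2}\,rI'(r)+CrI(r).
\]
So $J(r)=r^{2-n}I(r)$ satisfies $J'\geq-CJ-Cr$. As $J(\eps)\geq\Theta(x,\eps)$, it follows that
\begin{equation}\label{mono}
J(r)\geq c\,\Theta(x,\eps)-Cr^2,\quad\eps\leq r\leq r_0 .
\end{equation}

After addition of a constant, the Green function of $(N,g_0)$ is at least $c\dist(y,z)^{2-n}$. Hence for almost all $y\in B(x,\eps)$,
\[
u(y)\geq c\int_N\dist(y,\cdot)^{2-n}\mu-C\geq c\int_N(\rho+\eps)^{2-n}\mu-C .
\]
Now $\int_\eps^{r_0}\psi(\rho/r)r^{1-n}dr\leq C(\rho+\eps)^{2-n}$, so
\[
u(y)\geq c\int_\eps^{r_0}J(r)\frac{dr}{r}-C .
\]
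Together with \eqref{mono} this proves \eqref{low}.
\end{proof}

\subsection{Smooth approximation}

We use the Riemannian convolution of Greene and Wu \cite{GW}. The estimate of the loss of positivity in terms of a density follows Demailly's treatment of plurisubharmonic functions \cite{D}. Here the loss is absorbed by the term $e^{2u}$.

Let $\omega\geq0$ be a smooth radial function with integral $1$ and compact support in the open unit ball of $\R^n$. For a function $h$ on $N$ put
\[
[h](x)=\int_{T_xN}h(\exp_x\eps\xi)\,\omega(\xi)\,d\xi .
\]
We use the same notation for tensors, which are carried to $x$ by parallel transport along the radial geodesics. For small $\eps$ the function $u_\eps=[u]$ is smooth on $N$, and $u_\eps\to u$ in $C^\infty_{\mathrm{loc}}(M)$.

\begin{lemma}\label{lem3}
There are numbers $\delta_\eps>0$, tending to $0$ with $\eps$, such that
\[
\Ric[u_\eps]\geq(n-1)(1-\delta_\eps)e^{2u_\eps}g_0\quad\mbox{on }N.
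\]
\end{lemma}

\begin{proof}
Fix $x\in N$ and a unit vector $e\in T_xN$, and write $\Theta=\Theta(x,\eps)$. Let $x(s)$ be the geodesic with initial velocity $e$. For $\xi\in T_xN$, $|\xi|\leq1$, let $\xi(s)$ be its parallel extension, and put $y_\xi(s)=\exp_{x(s)}\eps\xi(s)$. Then
\[
u_\eps(x(s))=\int u(y_\xi(s))\,\omega(\xi)\,d\xi .
\]
The vector $y_\xi'(0)$ is the value at time $\eps$ of a Jacobi field with initial value $e$ and zero initial derivative. So it differs from the parallel translate of $e$ by $O(\eps^2)$. The covariant acceleration of $y_\xi$ is $O(\eps)$, since it depends smoothly on $\eps$ and vanishes for $\eps=0$. Differentiating with respect to $s$, we find that at $x$
\begin{equation}\label{der}
\begin{aligned}
\bigl|\nabla u_\eps-[\nabla u]\bigr|&\leq C\eps^2[\,|\nabla u|\,],\\
\bigl|\nabla^2u_\eps-[\nabla^2u]\bigr|&\leq C\eps^2[\,|\nabla^2u|\,]+C\eps[\,|\nabla u|\,],
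\end{aligned}
\end{equation}
where $C$ depends only on $g_0$ and $\omega$. This calculation is valid for smooth $u$. For fixed $x$ and $\eps$, all terms in \eqref{der} depend continuously on $u\in W^{2,1}(N)$, so \eqref{der} holds for our $u$ as well.

By \eqref{mu} and the Cauchy--Schwarz inequality,
\[
\eps^2[\,|\nabla^2u|\,]\leq C\Theta,\qquad \eps[\,|\nabla u|\,]\leq C\sqrt\Theta .
\]
The quadratic form $Q(\zeta)=|\zeta|^2-\langle\zeta,e\rangle^2$ is non-negative, hence convex. So Jensen's inequality and \eqref{der} give
\[
Q(\nabla u_\eps)\leq Q([\nabla u])+C\eps^2[\,|\nabla u|\,]^2\leq[Q(\nabla u)]+C\Theta .
\]
We also have $e^{2u_\eps}\leq[e^{2u}]$ and $[\Ric_0]=\Ric_0+O(\eps)$. Averaging \eqref{main}, which holds almost everywhere, we obtain
\[
\Ric[u_\eps](e,e)\geq(n-1)e^{2u_\eps(x)}-C\bigl(\Theta+\sqrt\Theta+\eps\bigr).
\]
Put $L=\log(1/\eps)$. Lemma~\ref{lem2} gives $e^{-2u_\eps(x)}\leq Ce^{-cL\Theta}$. Therefore, whatever the value of $\Theta$,
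\[
\bigl(\Theta+\sqrt\Theta+\eps\bigr)e^{-2u_\eps(x)}\leq CL^{-1/2}.
\]
So we may take $\delta_\eps=CL^{-1/2}$.
\end{proof}

We now define
\[
g_\eps=(1-\delta_\eps)e^{2u_\eps}g_0 .
\]
These are smooth metrics on the closed manifold $N$ with Ricci curvature at least $n-1$, so they satisfy \eqref{MB}. By Lemma~\ref{lem2} we have $g_\eps\geq cg_0$. Fatou's lemma gives
\[
\vol g\leq\liminf_{\eps\to0}\vol g_\eps\leq\vol S^n .
\]
On the other hand, $e^{nu_\eps}\leq[e^{nu}]$, and $\int_N[h]=\int_Nh$ because the geodesic flow preserves the Liouville measure. Thus $\vol g_\eps\leq\vol g$, and we conclude that $\vol g_\eps\to\vol g$.

\subsection{Convergence of distances}

Let $d_\eps$ be the distance function of $g_\eps$. Let $d_g$ be that of $g$, defined by means of curves in $M$. We have to exclude the possibility that the metrics $g_\eps$ have short cuts through $E$.

\begin{lemma}\label{lem4}
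For every compact $K\subset M$ and every $\delta>0$ there is a function $\eta\in C_c^\infty(M)$, equal to $1$ on $K$, such that $\int_M|\nabla\eta|_g\,d\vol_g<\delta$.
\end{lemma}

\begin{proof}
We evaluate $\Ric[u_\eps]\geq0$ in the direction of $\nabla u_\eps$. As in \cite{BMQ,MQ}, this gives
\[
\dv\bigl(|\nabla u_\eps|^{n-2}\nabla u_\eps\bigr)\leq\Lambda|\nabla u_\eps|^{n-2}.
\]
Let $t\geq1$. Multiplying by $(t-u_\eps)^+\leq Ct$ and integrating over $N$, we get
\[
\int_{\{u_\eps<t\}}|\nabla u_\eps|^n\leq Ct\int_{\{u_\eps<t\}}|\nabla u_\eps|^{n-2}.
\]
By H\"older's inequality the left side is at most $Ct^{n/2}$. By Fatou's lemma the same bound holds with $u$ in place of $u_\eps$.

Put $\eta=\psi(2u/t)\eta_k$, where $\psi$ is as in the proof of Lemma~\ref{lem2}. Then
\[
\int_M|\nabla\eta|_g\,d\vol_g=\int_M|\nabla\eta|e^{(n-1)u}
\leq Ct^{-1/2}(\vol g)^{(n-1)/n}+e^{(n-1)t}\int_M|\nabla\eta_k| .
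\]
In view of \eqref{cap}, it suffices to choose first $t$ and then $k$ large.
\end{proof}

\begin{lemma}\label{lem5}
For all $y_1,y_2\in M$ we have $d_\eps(y_1,y_2)\to d_g(y_1,y_2)$.
\end{lemma}

\begin{proof}
The inequality $\limsup d_\eps\leq d_g$ follows from the locally uniform convergence of the metrics in $M$.

For the opposite inequality we use the segment inequality of Cheeger and Colding \cite[Thm.~2.11]{CC}. On a closed $n$-manifold with non-negative Ricci curvature and diameter at most $\pi$, it says that
\[
\int_{A_1\times A_2}\left(\int_{\gamma(x_1,x_2)}h\right)dx_1dx_2\leq C(n)(\vol A_1+\vol A_2)\int h
\]
for measurable sets $A_1,A_2$ and continuous $h\geq0$. Here $\gamma(x_1,x_2)$ is the minimizing geodesic, which is unique for almost all pairs.

Let $A_i$ be the closed $g$-ball of radius $s$ about $y_i$, where $s$ is so small that $A_i$ is compact. Take $\eta$ from Lemma~\ref{lem4}, with $K=A_1\cup A_2$ and with $\delta$ small compared with the volumes of these balls. We apply the segment inequality to $g_\eps$ and $h=|\nabla\eta|_{g_\eps}$. For all small $\eps$, it gives a minimizing $g_\eps$-geodesic from $A_1$ to $A_2$ along which the variation of $\eta$ is less than $1$. This geodesic lies in the support of $\eta$, a fixed compact subset of $M$ on which $g_\eps\to g$ uniformly. Hence
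\[
d_g(y_1,y_2)\leq\liminf_{\eps\to0}d_\eps(y_1,y_2)+4s,
\]
and we let $s\to0$.
\end{proof}

As $d_\eps\leq\pi$, we have proved that $\diam g\leq\pi$.

It remains to show that the functions $d_\eps$ are equicontinuous on $N\times N$. By the Bishop--Gromov inequality, the $g_\eps$-balls of radius $r\leq\pi$ have volume between $cr^n$ and $Cr^n$. These balls also satisfy a Poincar\'e inequality with a uniform constant \cite{B}. By a theorem of Heinonen and Koskela \cite[Thm.~5.7]{HK}, there is then a positive non-increasing function $\phi$, independent of $\eps$, such that
\begin{equation}\label{loew}
\int_N|\nabla\zeta|_{g_\eps}^n\,d\vol_{g_\eps}\geq
\phi\left(\frac{d_\eps(A,A')}{\min\{\diam_{g_\eps}A,\ \diam_{g_\eps}A'\}}\right)
\end{equation}
whenever $A,A'$ are disjoint non-degenerate continua and $\zeta$ is a Lipschitz function equal to $0$ on $A$ and to $1$ on $A'$.

Take $A=\overline{B(x,r)}$ and $A'=\partial B(x,r_0)$. The left side of \eqref{loew} is conformally invariant, so a logarithmic cut-off makes it at most $C(\log(r_0/r))^{1-n}$. Since $d_\eps\leq\pi$ and $\diam_{g_\eps}A'\geq c$, we conclude that $\diam_{g_\eps}B(x,r)\to0$ as $r\to0$, uniformly in $x$ and $\eps$.

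This is the required equicontinuity. Since $M$ is dense, Lemma~\ref{lem5} implies that $d_\eps$ converges uniformly to a continuous extension $d$ of $d_g$. As $g_\eps\geq cg_0$, the function $d$ is a distance which defines the topology of $N$. The compact space $(N,d)$ contains $(M,d_g)$ as a dense subset, so it is the completion.\hfill$\Box$

\section{The cases of equality. Proof of Theorem \ref{thm2}}

\begin{proposition}\label{prop}
If $\vol g=\vol S^n$ in Theorem \ref{thm1}, then $g$ is the pull-back of the round metric by a conformal diffeomorphism $N\to S^n$.
\end{proposition}

\begin{proof}
By Colding's theorem \cite{C}, closed $n$-manifolds with Ricci curvature at least $n-1$ whose volumes tend to $\vol S^n$ converge to $S^n$ in the Gromov--Hausdorff sense. So there is an isometry $f\colon(N,d)\to S^n$. By the Myers--Steenrod theorem, its restriction to $M$ is a smooth Riemannian isometry onto an open set.

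Thus $g_0$ is locally conformally flat in $M$. By continuity of the Weyl and Cotton tensors, the same is true in $N$. If $U$ is a connected conformal chart, then $U\setminus E$ is connected, and by Liouville's theorem $f$ agrees there with a M\"obius transformation. By continuity they agree in all of $U$. Hence $f$ is a conformal diffeomorphism.
\end{proof}

To prove Theorem~\ref{thm2}, we identify $\R^n$ with a punctured sphere by stereographic projection and apply Theorem~\ref{thm1} with $E=\{\infty\}$. This gives \eqref{MB}. The metrics \eqref{bubble} are exactly the pull-backs of the round metric by M\"obius transformations, so Proposition~\ref{prop} settles the case of equality for the volume.

Suppose that $\diam g=\pi$. We use the standard volume argument for Cheng's maximal diameter theorem. There are points $x,y$ in the completion with $d(x,y)=\pi$, and one of them, say $x$, lies in $\R^n$. Let $v(r)$ be the volume of a ball of radius $r$ in $S^n$. The volume densities of $g_\eps$ converge in $L^1$, because they converge almost everywhere and the total volumes converge. So the Bishop--Gromov inequality passes to the limit, and for $0<r<\pi$ the open $d$-balls satisfy
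\[
\vol_gB_d(x,r)\geq\frac{v(r)}{v(\pi)}\vol g,\qquad
\vol_gB_d(y,\pi-r)\geq\frac{v(\pi-r)}{v(\pi)}\vol g .
\]
These two balls are disjoint and $v(r)+v(\pi-r)=v(\pi)$, so both inequalities are equalities. Since $g$ is smooth near $x$, letting $r\to0$ gives $\vol g=v(\pi)$. Thus \eqref{bubble} holds in this case too.\hfill$\Box$

\section{Non-removable Cantor sets. Proof of Theorem~\ref{thm3}}

For a symmetric matrix $A$ with least eigenvalue $\lambda_{\min}(A)$ and operator norm $|A|$, and for $\gamma\geq0$, put
\[
\cL_\gamma(A)=\tr A+(n-2)\lambda_{\min}(A)-\gamma|A| .
\]
This function is positively homogeneous and superadditive. By \eqref{ric},
\begin{equation}\label{link}
\Ric[-W]\geq\bigl(\cL_0(\nabla^2W)-(n-2)|\nabla W|^2-\Lambda\bigr)g_0
\end{equation}
for every smooth function $W$, where again $\Ric_0\leq\Lambda g_0$. We write $D$ for Euclidean derivatives. The matrix $D^2|x|^{-\alpha}$ has the simple eigenvalue $\alpha(\alpha+1)|x|^{-\alpha-2}$, and its other eigenvalues equal $-\alpha|x|^{-\alpha-2}$. So for $\alpha>0$,
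\begin{equation}\label{pole}
\cL_\gamma\bigl(D^2|x|^{-\alpha}\bigr)=\alpha\bigl(\alpha-2n+4-\gamma(\alpha+1)\bigr)|x|^{-\alpha-2}.
\end{equation}
Note that $(n-1)\alpha/(\alpha+1)=d_n$ when $\alpha=2n-4$. We can therefore fix $\alpha>2n-4$ and $\kappa$ such that
\begin{equation}\label{kappa}
1<\kappa<1+\frac1\alpha,\qquad\frac{n-1}{\kappa}<d_n+\eps .
\end{equation}
Then $\alpha>n-1$. We also fix $\gamma\in(0,1/2)$ for which \eqref{pole} is positive, and a smooth function $\chi\colon\R^n\to[0,1]$ equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$.

\begin{lemma}\label{lem6}
There exist a Cantor set $F\subset\R^n$ of dimension less than $d_n+\eps$, a bounded continuous function $w\geq0$ on $\R^n$ which is smooth outside $F$, and a constant $c>0$, such that
\begin{equation}\label{gadget}
\cL_\gamma(D^2w)\geq|Dw|^2+c(1+|x|)^{-\alpha-2}\quad\mbox{in }\R^n\setminus F,
\end{equation}
and $D^iw(x)=O(|x|^{-\alpha-i})$ as $x\to\infty$, for $i=0,1,2$.
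\end{lemma}

\begin{proof}
We first replace the pole of $|x|^{-\alpha}$ by a ridge along a disk. Then we compensate the concavity of the ridge by many small copies of the same function, and repeat.

Let $s\geq0$ be a smooth function on $\R$ with $s(t)=|t|$ for $|t|\geq1$. For $R>1$ and $0<\ell<1$ put
\[
f(x)=\Bigl(|x|^2+\chi(x/R)\bigl(1+2\ell s(x_n/\ell)\bigr)\Bigr)^{-\alpha/2}.
\]
This function is smooth in $\R^n$ and equals $|x|^{-\alpha}$ for $|x|\geq2R$. If $|x|\leq R$ and $\pm x_n\geq\ell$, then $f(x)=|x\pm(0,\dots,0,1)|^{-\alpha}$. If $R\leq|x|\leq2R$ and $|x_n|\geq\ell$, then
\[
D^2f=D^2|x|^{-\alpha}+O(R^{-\alpha-3}).
\]
We fix $R$ so large that this error is small compared with \eqref{pole}. In the remaining set
\[
Z=\{x\colon|x|\leq2R,\ |x_n|\leq\ell\}
\]
we have $|D^2f|\leq C/\ell$. Thus, with constants independent of $\ell$, we have $0<f\leq C(1+|x|)^{-\alpha}$ and
\begin{equation}\label{f1}
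\cL_\gamma(D^2f)\geq P-\frac C\ell\mathbf 1_Z,\quad\mbox{where}\quad P(x)=c(1+|x|)^{-\alpha-2}.
\end{equation}

Let $a_1,\dots,a_m$ be a maximal $\ell$-separated subset of the disk $\{|x|\leq2R,\ x_n=0\}$, so that $m\leq C\ell^{1-n}$. Put
\[
\lambda=\ell^\kappa,\qquad\sigma_i(x)=a_i+\lambda x .
\]
Every point $x\in Z$ is within distance $2\ell$ of some $a_i$. For this $i$,
\[
\lambda^{-2}P(\sigma_i^{-1}x)\geq c\lambda^\alpha\ell^{-\alpha-2}=c\,\ell^{\kappa\alpha-\alpha-2},
\]
and the last exponent is less than $-1$ by \eqref{kappa}. So for small $\ell$, \eqref{f1} gives
\begin{equation}\label{f2}
\cL_\gamma(D^2f)\geq P-\frac1{2\lambda^2}\sum_{i=1}^mP\circ\sigma_i^{-1}.
\end{equation}
We fix $\ell$ so small that, in addition, the $\sigma_i$ map the ball $\{|x|\leq3R\}$ onto disjoint subsets of itself, and
\[
m\geq2,\qquad m\lambda^\alpha<1,\qquad\frac{\log m}{\log(1/\lambda)}<d_n+\eps .
\]
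This is possible by \eqref{kappa}, since $\alpha>n-1$. The attractor $F$ of the maps $\sigma_i$ is then a Cantor set of dimension less than $d_n+\eps$.

For a word $J=(i_1,\dots,i_k)$ put $\sigma_J=\sigma_{i_1}\circ\dots\circ\sigma_{i_k}$, the empty word giving the identity. Define
\[
f_k=2^{-k}\sum_{|J|=k}f\circ\sigma_J^{-1},\qquad
P_k=(2\lambda^2)^{-k}\sum_{|J|=k}P\circ\sigma_J^{-1},\qquad
w_0=\sum_{k=0}^\infty f_k .
\]
The points $\sigma_J(0)$ with $|J|=k$ lie in a hyperplane and are $\lambda^k$-separated. As $\alpha>n-1$, it follows that $f_k\leq C2^{-k}$. So $w_0$ is bounded and continuous.

On a compact set disjoint from $F$ we have, for large $k$,
\[
f_k(x)=(\lambda^\alpha/2)^k\sum_{|J|=k}|x-\sigma_J(0)|^{-\alpha}.
\]
For $|x|\geq6R$ this holds for all $k$. Since $m\lambda^\alpha<1$, the series for $w_0$ converges in $C^\infty_{\mathrm{loc}}(\R^n\setminus F)$, and $w_0$ has the required decay. For the same reason $P_k\to0$ outside $F$.

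By \eqref{f2} and superadditivity, $\cL_\gamma(D^2f_k)\geq P_k-P_{k+1}$. Summing over $k$, we obtain $\cL_\gamma(D^2w_0)\geq P$ outside $F$.

Finally, put $w=\beta(w_0+w_0^2)$ with $\beta>0$. Since $\cL_\gamma(\xi\otimes\xi)=(1-\gamma)|\xi|^2$, we have
\[
\cL_\gamma(D^2w)\geq\beta P+\beta|Dw_0|^2,\qquad|Dw|^2=\beta^2(1+2w_0)^2|Dw_0|^2 .
\]
As $w_0$ is bounded, \eqref{gadget} holds when $\beta$ is small.
\end{proof}

Now we cover $N$ with small copies of $w$. Let $L>1$ be large, so that in particular $F\subset\{|x|<L\}$, and let $\tau>0$ be small. Choose a maximal $\tau$-separated set $\{x_j\}$ in $N$. We use the rescaled normal coordinates $\Phi_j(y)=\exp_{x_j}(\tau y)$, $|y|\leq2L$, and define $w_j$ by
\[
w_j(\Phi_j(y))=\chi(y/L)w(y),
\]
with $w_j=0$ elsewhere. Put
\[
W=\sum_jw_j,\qquad E=\bigcup_j\Phi_j(F).
\]
The set $E$ has the same dimension as $F$.

Let $\widehat\nabla$ denote differentiation in the metric $\widehat g=\tau^{-2}g_0$. Norms and eigenvalues of these derivatives are also taken in $\widehat g$. For fixed $L$, the metrics $\Phi_j^*\widehat g$ tend to the Euclidean metric in $C^1$ as $\tau\to0$, uniformly in $j$. So for any function $h$ in these coordinates,
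\[
\cL_0(\widehat\nabla^2h)\geq\cL_0(D^2h)-o(1)\bigl(|D^2h|+|Dh|\bigr)\geq\cL_\gamma(D^2h)-o(1)\bigl(1+|Dh|^2\bigr).
\]
We use \eqref{gadget} for $|y|\leq L$ and the decay of $w$ for $L\leq|y|\leq2L$. This gives, in the $j$-th chart and outside $E$,
\[
\cL_0(\widehat\nabla^2w_j)\geq\frac12|\widehat\nabla w_j|^2+c\,\mathbf 1_{\{|y|\leq1\}}-CL^{-\alpha-2}-o(1),
\]
where $c$ and $C$ do not depend on $L$ or $\tau$.

For small $\tau$, each point of $N$ lies in at most $C(n)L^n$ of the charts, and it satisfies $|y|\leq1$ in at least one of them. Since $\alpha+2>n$, we can fix $L$ so that $C(n)L^n\cdot CL^{-\alpha-2}<c/4$. We sum over $j$ and return to the metric $g_0$. For all small $\tau$ we obtain
\[
0\leq W\leq C_1\quad\mbox{in }N,\qquad
\cL_0(\nabla^2W)\geq c_1|\nabla W|^2+\frac{c}{2\tau^2}\quad\mbox{in }N\setminus E,
\]
with positive constants $c_1,C_1$ independent of $\tau$.

Choose $\delta>0$ such that $\delta C_1\leq\eps$ and $(n-2)\delta\leq c_1$, and put $u=-\delta W$. Then $-\eps\leq u\leq0$. By \eqref{link}, applied to $\delta W$,
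\[
\Ric[u]\geq\left(\frac{c\delta}{2\tau^2}-\Lambda\right)g_0\geq(n-1)g_0\geq(n-1)e^{2u}g_0
\]
in $N\setminus E$, provided that $\tau$ is small enough. This proves Theorem~\ref{thm3}.\hfill$\Box$

\begin{example}
We construct smooth solutions of $\Delta u+e^{2u}\leq0$ in the plane whose areas are finite but arbitrarily large, and whose diameters are arbitrarily close to $2\pi$.

We start from the solutions of Liouville's equation studied in \cite{GL},
\[
u_0=\log\frac{2|f'|}{1+|f|^2},\qquad f(z)=e^z+t,\qquad t>2 .
\]
The function $u_0$ is bounded from above, and it has infinite area since it is periodic. Let $\varphi\geq0$ be a smooth convex function in the plane which vanishes in the unit disk and satisfies $\varphi(z)\geq|z|-2$. Put
\[
u(z)=u_0(z)-\varphi(z/R).
\]
Then $\Delta u+e^{2u}\leq\Delta u_0+e^{2u_0}=0$. The area $\int e^{2u}$ is finite, and it tends to $\infty$ with $R$.

To estimate the diameter we use a separation argument, as in \cite{BEL,GL}. The zeros $z_\pm=\log t\pm i\pi$ of $f$ lie in the disjoint rectangles
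\[
Q_\pm=\{z\colon|\mathrm{Re}\,z|<\log2t,\ 0<\pm\,\mathrm{Im}\,z<2\pi\},
\]
and $|f|\geq t-1$ on $\partial Q_\pm$. For large $R$, our metric coincides in $Q_\pm$ with the pull-back of the spherical metric by $f$. So a curve in $\overline{Q_\pm}$ from $z_\pm$ to $\partial Q_\pm$ has length at least $2\arctan(t-1)$. Hence the distance from $z_+$ to $z_-$ is at least $4\arctan(t-1)$, which tends to $2\pi$ as $t\to\infty$.
\end{example}

\begin{remark}
This example also disproves the non-radial sphere covering inequalities conjectured in \cite[Section~1.4]{GL}. Let $0<r<2$, $r\neq1$, and let $\Omega$ be the component of $\{|f|<r\}$ which contains $z_+$. Take $R$ large, and put
\[
u_1=u,\qquad u_2=\log\frac{2r^2|f'|}{r^4+|f|^2}.
\]
Both functions solve Liouville's equation in $\Omega$, and they agree on $\partial\Omega$. In $\Omega$ we have $u_2>u_1$ if $r<1$, and $u_2<u_1$ if $r>1$. The two metrics make $\Omega$ isometric to complementary spherical caps, so
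\[
\int_\Omega e^{2u_1}+\int_\Omega e^{2u_2}=4\pi<\int_{\R^2}e^{2u_1}<\infty .
\]
The conjecture asserts that the sum on the left is at least $\int_{\R^2}e^{2u_1}$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AS} G. Antonelli and G. Sz\'ekelyhidi, Removability of non-isolated singularities for Einstein metrics and RCD spaces, arXiv:2609.01464.
\bibitem{BEL} W. Bergweiler, A. Eremenko and J. Langley, On conformal metrics of constant positive curvature in the plane, J. Math. Phys. Anal. Geom. 19 (2023).
\bibitem{BMQ} V. Bonini, S. Ma and J. Qing, Hypersurfaces with nonnegative Ricci curvature in $\mathbb H^{n+1}$, Calc. Var. Partial Differential Equations 58 (2019).
\bibitem{B} P. Buser, A note on the isoperimetric constant, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 213--230.
\bibitem{CLN} L. Caffarelli, Y. Y. Li and L. Nirenberg, Some remarks on singular solutions of nonlinear elliptic equations III, Comm. Pure Appl. Math. 66 (2013), 109--143.
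\bibitem{CC} J. Cheeger and T. H. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, Ann. of Math. 144 (1996), 189--237.
\bibitem{C} T. H. Colding, Shape of manifolds with positive Ricci curvature, Invent. Math. 124 (1996), 175--191.
\bibitem{D} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.
\bibitem{EG} L. C. Evans and R. F. Gariepy, Measure Theory and Fine Properties of Functions, CRC Press, Boca Raton, 1992.
\bibitem{GW} R. E. Greene and H. Wu, On the subharmonicity and plurisubharmonicity of geodesically convex functions, Indiana Univ. Math. J. 22 (1973), 641--653.
\bibitem{GL} C. Gui and Q. Li, Some geometric inequalities related to Liouville equation, arXiv:2208.03612.
\bibitem{GV} M. Gursky and J. Viaclovsky, Convexity and singularities of curvature equations in conformal geometry, Int. Math. Res. Not. (2006); arXiv:math/0504066.
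\bibitem{HL} F. R. Harvey and H. B. Lawson, Removable singularities for nonlinear subequations, Indiana Univ. Math. J. 63 (2014), 1525--1552.
\bibitem{HK} J. Heinonen and P. Koskela, Quasiconformal maps in metric spaces with controlled geometry, Acta Math. 181 (1998), 1--61.
\bibitem{LN} Y. Y. Li and L. Nguyen, A compactness theorem for a fully nonlinear Yamabe problem under a lower Ricci curvature bound, J. Funct. Anal. 266 (2014), 3741--3771.
\bibitem{LMQZ} H. Liu, S. Ma, J. Qing and S. Zhong, $p$-Laplace equations in conformal geometry, preprint, 2023.
\bibitem{MQ} S. Ma and J. Qing, On $n$-superharmonic functions and some geometric applications, Calc. Var. Partial Differential Equations 60 (2021).
\end{thebibliography}
\end{document}
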